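\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfV}{\mathfrak{V}}
\newcommand{\mfW}{\mathfrak{W}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\vphi}{\varphi}
\newcommand{\se}{\mathsf{e}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\oG}{\overline{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
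\newtheorem{example}[theorem]{Example}

\title{On c-weights of torsion de Rham representations\\ and ramification breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$ with ramification index $e$.
The c-weight of a torsion representation of $G_K$ is the least $r$ for which it is a quotient
of a crystalline lattice with Hodge--Tate weights in $[0,r]$.
Let $\Lambda$ be a lattice in a de Rham representation which has non-negative Hodge--Tate weights
and is not semi-stable. We compute the upper growth rate in $n$ of the c-weight of
$\Lambda/p^n\Lambda$. It is an explicit increasing function of $(b+1)/e$, where $b$ is the highest
ramification break of the Weil--Deligne representation. In particular, c-weights determine
the upper ramification filtration of $G_K$.
\end{abstract}

\tableofcontents

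\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with absolute ramification index $e$ and absolute
Galois group $G_K$. Following Ozeki \cite{Oz}, the {\it c-weight} $w_c(T)$ of a torsion
$\Z_p$-representation $T$ of $G_K$ is the least $r$ such that $T$ is a quotient of a lattice in a
crystalline representation with Hodge--Tate weights in $[0,r]$.
Ozeki showed that restriction to a Kummer tower is fully faithful on representations of c-weight
$\le r$ when $e(r-1)<p-1$. He also found the c-weights of tame $\mathbb{F}_p$-representations and of
several $\mathbb{F}_p$-representations of rank two, and he asked the following.

\begin{question}[{\cite[Question 5.1]{Oz}, after \cite{CL}}]\label{que}
Is $w_c(T)$ always finite, and what is its value?
\end{question}

\noindent
Gao and Liu \cite{GL} proved finiteness, together with the bound $w_c(\Lambda/p^n\Lambda)=O(n)$ for
every free $\Z_p$-representation $\Lambda$. So the first thing to compute is the {\it c-slope}
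\[
\sigma_c(\Lambda)=\limsup_{n\to\infty}\frac{w_c(\Lambda/p^n\Lambda)}{n}.
\]
We compute it for de Rham representations. For $a>0$ put
\[
\beta(a)=\sum_{i\ge 0}\min(1,a/p^i).
\]
This is an increasing bijection of $(0,\infty)$ onto itself, and so is the function $\kappa$ defined by
\[
\kappa(\beta(a))=\frac{1}{\beta(1/(pa))}.
\]
For an integer $m\ge 0$ one finds
\begin{equation}\label{explicit}
\kappa(s)=(p-1)^2p^{m-1}(s-m)\qquad\text{if}\quad m+\tfrac{1}{p-1}\le s\le m+\tfrac{p}{p-1},
\end{equation}
while $\kappa(s)\sim 1/\log_p(1/s)$ as $s\to 0$.

A de Rham representation $V$ is potentially semi-stable \cite{Bg}. If it is not semi-stable, let
$b(V)\ge 0$ be the largest number $b$ such that the upper ramification group $G_K^b$ acts
non-trivially on $D_{\mathrm{pst}}(V)$. Here is the main result.

\begin{theorem}\label{Main1}
Let $V$ be a de Rham representation of $G_K$ with Hodge--Tate weights $\ge 0$, and let $\Lambda$ be a
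$G_K$-stable lattice in $V$. If $V$ is not semi-stable, then
\[
\sigma_c(\Lambda)=\kappa\Bigl(\frac{b(V)+1}{e}\Bigr).
\]
If $V$ is semi-stable, then $\sigma_c(\Lambda)\le\kappa(1/e)$.
\end{theorem}

\noindent
There is no condition on $p$, on $e$, on the dimension, or on the size of the weights.
The answer does not involve the Frobenius or the Hodge filtration of $V$.
For representations with finite image it gives a description of the ramification filtration in terms
of crystalline lattices.

\begin{corollary}\label{ramfil}
Let $L/K$ be a finite Galois extension and $b\ge 0$. The following are equivalent.
\begin{enumerate}
\item[$(1)$] All upper ramification breaks of $L/K$ are $\le b$.
\item[$(2)$] Every finite $\Z/p^n\Z[\Gal(L/K)]$-module has c-weight at most
$\kappa((b+1)/e)\,n+o(n)$, where the error term depends only on $L/K$.
\end{enumerate}
\end{corollary}

We compare this with earlier work. Liu \cite{Li} proved Fontaine's conjecture that $\Lambda[1/p]$ is
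crystalline when the c-weights of the $\Lambda/p^n\Lambda$ are bounded, and Gao \cite{Ga} allowed a
certain logarithmic growth. We know of no published determination of a non-zero c-slope.
The ramification bounds of Fontaine \cite{Fo} and Caruso--Liu \cite{CL} bound the breaks in terms
of $n$ and the c-weight. They are at least of size $en$, so they say nothing about a fixed extension
$L/K$ when $n$ is large. Corollary \ref{ramfil} gives the sharp bound in this range, and also its converse.
Colmez \cite{Co} and Marmora \cite{Ma} recover the conductor of $D_{\mathrm{pst}}(V)$ from other data,
namely a filtration on $B^+_{\mathrm{dR}}$ and a $p$-adic differential equation.

The proof follows the pattern of Amice's theorem \cite{Am}, by which the speed of polynomial approximation
of a function on $\Z_p$ measures how far the function extends analytically.
The role of polynomials of degree $\le r$ is played by matrix coefficients of crystalline representations
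with weights in $[0,r]$. The analytic space comes from the self-product $\cP$ of $A_{\mathrm{inf}}$ in the
prismatic site of $\cO_K$, studied by Bhatt and Scholze \cite{BS2}.
The matrix of $\Lambda$ can be viewed as a function on this space which is meromorphic modulo $p^n$.
Let $\ell_n(\Lambda)$ be the order of its pole (see Subsection \ref{secpole}).
The first step holds for all representations.

\begin{proposition}\label{Main2}
For every free $\Z_p$-representation $\Lambda$ of $G_K$ and every $n\ge1$, we have
$\ell_n(\Lambda)\le w_c(\Lambda/p^n\Lambda)\le\ell_n(\Lambda)+2p-1$.
\end{proposition}

\noindent
It rests on a lifting statement for torsion prismatic $F$-crystals. Without descent data this is a
well-known property of Breuil--Kisin modules (cf.\ \cite{Ki}). Min \cite{Mi} has recently compared
prismatic and crystalline deformation rings up to $p$-power torsion.
The second step is to see that the fibre of $\cP$ at radius $a$ is a space of $\cO_K$-algebra
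homomorphisms from $\cO_{\overline K}$, taken modulo $p^{\beta(a)}$. Such homomorphisms are those of Fontaine's
property $(P_m)$ \cite{Fo}, and their connected components define the ramification filtration of Abbes
and Saito \cite{AS}. We show that the matrix of $V$ extends exactly as long as these components keep the
action of inertia on $D_{\mathrm{pst}}(V)$ locally constant.

We do not prove that the upper limit defining $\sigma_c(\Lambda)$ is a limit, and in the semi-stable case we prove
only the stated inequality.

The paper is arranged as follows. Section 2 introduces the rings and crystals that we use.
Section 3 proves Proposition \ref{Main2}. Section 4 relates $\cP$ to ramification and proves Theorem \ref{Main1}.
Section 5 gives consequences and examples.

\medskip
\noindent
{\bf Notation and convention:}
The prime $p$ is arbitrary. The cyclotomic character has Hodge--Tate weight $1$.
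Ramification groups are numbered as in \cite{Se}, so that $G_K^0$ is the inertia group.
We say that a matrix lies in a ring if its entries do.

\section{Preliminaries}

\subsection{Basic notations}

Let $k$ be the residue field of $K$, $W=W(k)$, $K_0=W[1/p]$, and $\pi$ a uniformizer of $K$.
Let $C$ be the completion of $\overline K$. We write $v$ for the valuation on $C$ with $v(p)=1$, and for the
induced valuation on the tilt $C^\flat$. Put $A=W(\cO_C^\flat)$ and $\widetilde A=W(C^\flat)$.
Let $\mfm_A$ be the maximal ideal of $A$ and $\theta\colon A\to\cO_C$ the usual map.
Let $\varepsilon\in\cO_C^\flat$ be a compatible system of primitive $p$-power roots of unity, and put
$\mu=[\varepsilon]-1$ and $t=\log[\varepsilon]$.

Put $\mfS=W[\![u]\!]$, with maximal ideal $\mfm=(p,u)$ and Frobenius
\[
\vphi(1+u)=(1+u)^p .
\]
Let $E\in W[u]$ be the minimal polynomial of $\pi$. We embed $\mfS$ in $A$ by $1+u\mapsto[(1+\pi)^\flat]$.
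Then $E$ generates $\mathrm{Ker}\,\theta$, and $\mfS\to A$ is a faithfully flat map in the absolute
prismatic site of $\cO_K$. Both prisms cover the final object. Put
\[
\omega=\mu/E\in A .
\]
This is a unit multiple of $\vphi^{-1}(\mu)$. Hence $v(\theta(\omega))=1/(p-1)$, and
$\vphi(\omega)=c_0E\omega$ with $c_0\in A^\times$.

We use the coproducts of prisms over $\cO_K$
\[
\Gamma=\mfS\sqcup\mfS,\qquad \Gamma_A=A\sqcup\mfS,\qquad \cQ=\mfS\sqcup A,\qquad \cP=A\sqcup A .
\]
They are algebras over the first factor, and {\it elements coming from the second factor carry a prime}.
They are completely flat over each factor and are obtained from one another by completed base change.
If $Y=(1+u')/(1+u)$, then $\Gamma$ is obtained from $\mfS[Y]$ by adjoining $z=(Y-1)/E$ as a $\delta$-ring
and completing (cf.\ \cite[Section 2]{BS2}). The element $U=E'/E$ is a unit.
Both $\Gamma$ and $\cQ$ are $\mfm$-adic completions of free $\mfS$-modules, and so are flat.
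We fix a topological basis $(q_\nu)$ of $\cQ$ over $\mfS$; it is also one of $\cP$ over $A$.
The ring $\cP$ is the initial prism of $\cO_C\widehat\otimes_{\cO_K}\cO_C$.
Let $\widetilde\cP$ be the $p$-adic completion of $\cP[1/E]$.
For $g\in G_K$, let $\ev_g\colon\cP\to A$ be the identity on the first factor and $g$ on the second.

\subsection{Crystals}

A {\it crystal} is an $\mfS$-module $N$ with a descent datum along $\mfS\rightrightarrows\Gamma$.
We write it as a coaction $\eta\colon N\to N\otimes_\mfS\Gamma$, with $\eta(an)=a'\eta(n)$.
If $N$ is a crystal, then so are $\vphi^*N$ and $E^iN\subset N[1/E]$.
An {\it $F$-crystal of height $\le r$} is a finitely generated crystal $N$ without $E$-torsion, together with an
injection of crystals $\vphi^*N\to N$ whose cokernel is killed by $E^r$. We put $N_A=N\otimes_\mfS A$.

\begin{theorem}[Bhatt--Scholze]\label{BS}
$(1)$ Free $\Z_p$-representations $T$ of $G_K$ are equivalent to Laurent $F$-crystals $D$ on $\cO_K$,
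with $D(A)=T\otimes\widetilde A$.

\noindent
$(2)$ The map $f\mapsto(g\mapsto\ev_g(f))$ identifies $\widetilde\cP^{\vphi=1}$ with the ring of
continuous functions $G_K\to\Z_p$.

\noindent
$(3)$ Free $F$-crystals $\mfV$ of height $\le r$ are anti-equivalent to lattices $\Lambda$ in crystalline
representations with weights in $[0,r]$. The Laurent $F$-crystal of $\mfV$ is that of $\Lambda^\vee$, and
$\omega^r(\Lambda^\vee\otimes A)\subset\mfV_A\subset\Lambda^\vee\otimes A$.
\end{theorem}

\noindent
Parts (1) and (2) are the results of \cite[Section 3]{BS2} for $\cO_K$ and $\cO_C\widehat\otimes_{\cO_K}\cO_C$.
Part (3) is \cite[Theorem 1.2]{BS2}, with the weights and the inclusions given by \cite{Ki} and
\cite[Theorem 3.2.2]{Li}. These last properties can be tested over $A$, so our choice of Frobenius on $\mfS$ does not
affect them. The advantage of this choice is the following description of $\Gamma$.
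Let $\se_j\colon\Z_p\to A$ be the function $c\mapsto\omega^j\binom cj$, and put $z^{[j]}=z^j/j!$.

\begin{lemma}\label{Gamma}
$(1)$ The ring $\Gamma_A$ is the ring of functions $\sum_j a_j\se_j$ with $a_j\in A$ tending to $0$.
Frobenius acts on the values, and $Y=\sum_jE^j\se_j$ is the function $c\mapsto[\varepsilon]^c$.

\noindent
$(2)$ The $z^{[j]}$ form a topological basis of $\Gamma/E$ over $\cO_K$. In $\Gamma_A/E$, the element
$z^{[j]}-\se_j$ is an $\cO_C$-linear combination of the $\se_i$ with $i<j$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the module of functions in (1). We have
\begin{equation}\label{mult}
\se_i\se_j=\binom{i+j}{i}\se_{i+j}+\sum_{\max(i,j)\le l<i+j}n_{ijl}\,\omega^{i+j-l}\se_l,\qquad n_{ijl}\in\Z,
\end{equation}
so $\Gamma'$ is a ring. For $f=\binom cj$ we have
$\delta(\omega^jf)=\delta(\omega^j)f+\omega^{pj}(f-f^p)/p$ and $\delta(\omega^j)\in\omega^jA$, so $\Gamma'$ is a
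$\delta$-ring. It is thus a prism over $A$, and $Y\mapsto[\varepsilon]^c$ defines a map $\Gamma_A\to\Gamma'$.
Modulo $E$ it sends $z$ to $\theta(\omega)c$.

By the Hodge--Tate comparison \cite[Example 7.9]{BS1}, $\Gamma/E$ has a topological basis whose $j$-th member is
a polynomial in $K[z]$ with leading term $z^j/j!$. Its image in $\Gamma'/E$ is therefore $\se_j$ plus a combination
of lower $\se_i$. Hence $\Gamma_A\to\Gamma'$ is bijective. Modulo $E$ we have
\[
\sum_jz^{[j]}X^j=\exp(\omega cX)=\sum_j\se_j\Bigl(\frac{\exp(\omega X)-1}{\omega}\Bigr)^j,
\]
and $\theta(\omega)^{i-1}/i!$ is integral for $i\ge1$. This gives (2) over $\cO_C$, and then over $\cO_K$ by faithful flatness.
\end{proof}

Lift the $z^{[j]}$ to a topological basis $(z_j)$ of $\Gamma$, with $z_0=1$ and with $z_j$ killed by the counit for $j>0$.
For a crystal $N$ write
\[
\eta(n)=\sum_j\partial_j(n)\otimes z_j .
\]
Note that $\mfm'\Gamma=\mfm\Gamma$, and put $\oG=\Gamma/\mfm\Gamma$. In $\oG$ we have $U=1+c_1z$ with $c_1\in k$, and
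the comultiplication is $z\mapsto z\otimes1+U\otimes z$. This is a commutative group law, and $\partial_j$ acts on $\oG$ as
$U^j(d/dz)^j$. So $\partial_d$ is surjective on $\oG$, and its kernel is the span $\oG_{<d}$ of the $z^{[j]}$ with $j<d$.
Since $U^p=1$, we have $\partial_{pl}=(d/dz)^{pl}=\partial_p^l$ on $\oG$.
If $p\mid d$, then $\oG_{<d}$ is stable under multiplication by $U$.
We keep the same notation after extending scalars to $\bar k=A/\mfm_A$; then $\oG_{<d}$ is also the span of the $\se_j$ with $j<d$.

If $N$ is finitely generated and $\lambda$ is a linear form on $N\otimes\bar k$, put
$f_n=(\lambda\otimes1)\eta(n)\in\oG$ for $n\in N$. Its coefficient of $z^{[j]}$ is $\lambda(\partial_jn)$, and
$f_{\partial_jn}=\partial_jf_n$.

\subsection{Annuli}

For the facts recalled here see \cite[Chapters 1 and 2]{FF} and \cite[Section 5]{KL}.
For $a>0$ and $y=\sum_ip^i[y_i]$ put
\[
v_a(y)=\inf_i\bigl(i+v(y_i)/a\bigr),\qquad |y|_a=p^{-v_a(y)} .
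\]
For a compact interval $I\subset(0,\infty)$, let $B_I$ be the completion of $A[1/p,1/[p^\flat]]$ for the multiplicative
norms $|\cdot|_a$ with $a\in I$. It is a principal ideal domain. The function $\log|y|_a$ is convex in $1/a$, and
$|\vphi(y)|_{pa}=|y|_a$. An element of $\varprojlim_{a}B_{[a_1,a]}$ with $v_a\ge0$ for all $a\ge a_1$ lies in $\widetilde A$,
and its valuations are given by the formula above.

We have $v_a(\vphi^j(E))=\min(1,p^j/a)$, and $\vphi^j(E)$ is a unit of $B_I$ unless $p^j\in I$.
Since $\omega$ is a unit multiple of $\vphi^{-1}(E)\cdots\vphi^{-j}(E)\vphi^{-j}(\omega)$ for every $j$, we get
\begin{equation}\label{vomega}
v_a(\omega)=\beta(1/(pa))=1/\kappa(\beta(a)).
\end{equation}
In $B_I$, the element $t/\omega$ is a unit times the product of the pairwise coprime elements $\vphi^j(E)$ with $j\ge0$ and $p^j\in I$.

Let $\cP_I=B_I\widehat\otimes_A\cP$ be the Banach algebra of sums $\sum b_\nu q_\nu$ with $b_\nu\to0$ in $B_I$.
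Put $|\sum b_\nu q_\nu|_a=\max|b_\nu|_a$, and extend this norm to $\cP_I[1/\omega]$ in the evident way.
We write $B_a$ and $\cP_a$ when $I=\{a\}$.
The maps $\ev_g$ extend to $\cP_I\to B_I$. Frobenius extends to $\cP_I\to\cP_{pI}$, with $|\vphi(y)|_{pa}\le|y|_a$.
The ring $B^+=\bigcap_n\vphi^n(B^+_{\mathrm{cris}})$ is contained in $B_I$. The second map $A\to\cP_I$ also extends to $B^+$,
because $[p^\flat]'\in(p,[p^\flat])\cP$ has norm $<1$.

\section{Crystalline lifts of torsion $F$-crystals}

\subsection{Jets}

The sums $\sum_ja_jE^j\se_j$ with arbitrary $a_j\in A$ form a subring $\Gamma^*$ of $\Gamma_A$. It contains $Y$, hence
the second copy of $\mfS$. It also contains $\vphi(\Gamma_A)$, since $\vphi(\se_j)=c_0^jE^j\se_j$.
So, for a finitely generated crystal $N$ and $y\in\vphi^*N$, we can write
\begin{equation}\label{jets}
\eta(y)=\sum_{j\ge0}y^{(j)}E^j\se_j,\qquad y^{(j)}\in(\vphi^*N)_A .
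\end{equation}
We call the $y^{(j)}$ the {\it jets} of $y$.

By (\ref{mult}), reducing coefficients modulo $\mfm_A$ and sending $E^j\se_j$ to $\st^{[j]}$ defines a homomorphism from
$\Gamma^*$ to the ring of divided power series in a variable $\st$ over $\bar k$. It sends $1+u'$ to $\exp(\st)$, and so it
sends $(E')^p$ to $0$. For $f=\sum a_j\se_j\in\oG$ put $f^*=\sum\bar c_0^{\,j}a_j^p\,\st^{[j]}$.

Suppose that $N$ is free. Every linear form on $\vphi^*N\otimes\bar k$ is the Frobenius pullback $\lambda^*$ of a linear form
$\lambda$ on $N\otimes\bar k$. The series $J(y)=\sum_j\lambda^*(y^{(j)})\st^{[j]}$ is additive in $y$ and satisfies
\begin{equation}\label{J}
J\bigl((1+u)^l\otimes n\bigr)=\exp(l\st)\,f_n^*,\qquad J(E^py)=0 .
\end{equation}

\subsection{Standard crystals}

Fix positive integers $d_i$, indexed by a finite set $\Sigma$. Let $\mfV$ be the free $\mfS$-module with basis $v_{i,j}$
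$(i\in\Sigma,\ 0\le j<d_i)$. We call a crystal structure on $\mfV$ {\it standard} if $\partial_jv_{i,0}=v_{i,j}$ for $j<d_i$, and
the elements $\vartheta_i=\partial_{d_i}v_{i,0}$ lie in $\mfm\mfV$. We call $\vartheta=(\vartheta_i)$ its {\it tail}.

\begin{lemma}\label{tail}
Every $\vartheta\in(\mfm\mfV)^\Sigma$ is the tail of a unique standard crystal $\mfV_\vartheta$, and
$\mfV_\vartheta/\mfm^m$ depends only on $\vartheta$ modulo $\mfm^m$.
Given elements $n_i$ of a finitely generated crystal $N$, the linear map $\mfV_\vartheta\to N$,
$v_{i,j}\mapsto\partial_jn_i$, is a map of crystals if and only if it sends $\vartheta_i$ to $\partial_{d_i}n_i$ for all $i$.
\end{lemma}

\begin{proof}
The dual $\cD=\mathrm{Hom}_\mfS(\Gamma,\mfS)=\prod_j\mfS\partial_j$ is a ring in which $\mfm^m\cD$ is a two-sided ideal.
Finitely generated crystals are the left $\cD$-modules $N$ which are finite over $\mfS$ and have continuous orbit maps $\cD\to N$.
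Embed $\mfV$ in $\cD^\Sigma$ by sending $v_{i,j}$ to $\partial_j$ in the $i$-th place, and put
$R_i=\partial_{d_i}v_{i,0}-\vartheta_i\in\cD^\Sigma$. Consider the continuous $\mfS$-linear map
\[
\mfV\oplus\cD^\Sigma\to\cD^\Sigma,\qquad(y,(D_i))\mapsto y+\sum_iD_iR_i .
\]
Modulo $\mfm$ it is the direct sum of the duals of the maps $\oG\to k^{d_i}\oplus\oG$ which send $f$ to its first $d_i$
coefficients and to $\partial_{d_i}f$. These maps are bijective. Both sides are flat and $\mfm$-adically complete, so the displayed
map is bijective. Thus $\mfV\simeq\cD^\Sigma/\sum_i\cD R_i$, and all the assertions follow from this presentation.
\end{proof}

\subsection{The lifting statement}

\begin{proposition}\label{lift}
Let $M$ be an $F$-crystal of height $\le r$ killed by a power of $p$. Then $M$ is a quotient of a free $F$-crystal of height
$\le r+2p-1$.
\end{proposition}

\begin{proof}
We start from a standard crystal mapping onto $M$, and modify its Frobenius pullback along $E=0$ to get another one.
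This operation will be a contraction on tails, and its fixed point will be the desired $F$-crystal.
Let $d$ be the multiple of $p$ with $r+p<d\le r+2p$.

\smallskip
\noindent
{\it Step 1: the set of tails.}
Let $m\in M$, and apply (\ref{jets}) to $y=E^rm\in\vphi^*M$. It shows that, for $j>r$, the coefficient of $\se_j$ in $U^r\eta(m)$
lies in $EM_A$. As $\oG_{<d}$ is stable under $U$, we get $\partial_jM\subset\mfm M$ for $j\ge d$.
In particular $\partial_p$ is nilpotent on $M/\mfm M$.
We may therefore choose a row vector $\mathbf m$ of generators of $M$, and square matrices $S$, $H_l$, $B$ over $\mfS$, such that
\[
\partial_p\mathbf m=\mathbf mS,\qquad\vphi(\partial_l\mathbf m)=\mathbf mH_l\quad(0\le l<p),\qquad
E^{d-1}\mathbf m=\vphi(\mathbf m)B,
\]
where $S$ is strictly upper triangular modulo $\mfm$ and $B$ is divisible by $E^p$.

We take the generators $v_{i,0}$ of $\mfV$ to be the entries of $p+2$ row vectors
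$\mathbf x,\mathbf w,\mathbf s_0,\dots,\mathbf s_{p-1}$, each as long as $\mathbf m$.
The integers $d_i$ and the elements $n_i\in M$ are as follows.
\[
\begin{array}{c|ccc}
v_{i,0}&\mathbf x&\mathbf w&\mathbf s_l\\ \hline
d_i&d&p&1\\
n_i&\mathbf m&0&\vphi(\partial_l\mathbf m)
\end{array}
\]
Let $\psi\colon\mfV\to M$ be the surjection $v_{i,j}\mapsto\partial_jn_i$.
We have $\partial_{d_i}n_i\in\mfm M$ for all $i$; for the last column use (\ref{jets}).
By Lemma \ref{tail}, the set $\Theta$ of tails $\vartheta$ for which $\psi\colon\mfV_\vartheta\to M$ is a map of crystals is
non-empty and closed.

\smallskip
\noindent
{\it Step 2: a basis of jets.}
Let $\vartheta\in\Theta$ and $\mfW=\vphi^*\mfV_\vartheta$. Define $y_i\in\mfW$ $(i\in\Sigma)$ to be the entries of
\begin{align*}
y_{\mathbf x}&=1\otimes(\partial_p\mathbf x-\mathbf xS)+(1+u)\otimes\mathbf w+(1\otimes\mathbf x)B,\\
y_{\mathbf w}&=\sum_{l=0}^{p-1}(1+u)^l\otimes(\mathbf s_l-\mathbf xH_l),\\
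y_{\mathbf s_l}&=1\otimes\partial_l\mathbf x .
\end{align*}
Their coordinates do not depend on $\vartheta$, because $d>p$. The map $\vphi^*\psi\colon\mfW\to\vphi^*M\subset M$ sends $y_i$ to
$E^{d_i-1}n_i$. We claim that {\it the jets $y_i^{(j)}$ with $j<d_i$ form a basis of $\mfW_A$}.

There are as many of them as the rank. So it suffices to show that a linear form $\lambda^*$ on $\mfW\otimes\bar k$ which kills them is zero.
Since the tail lies in $\mfm\mfV$, the entries of $f_{\mathbf x}$, $f_{\mathbf w}$ and $f_{\mathbf s_l}$ lie in $\oG_{<d}$, $\oG_{<p}$ and $\bar k$
respectively. We must show that they vanish.

The elements $y_{\mathbf s_l}$ show that the coefficients of $z^{[l]}$ in $f_{\mathbf x}$ vanish for $l<p$.
By (\ref{J}), the elements $y_{\mathbf x}$ show that
\begin{equation}\label{yx}
(\partial_pf_{\mathbf x}-f_{\mathbf x}S)^*+\exp(\st)f_{\mathbf w}^*\quad\text{has no terms of degree }<d .
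\end{equation}
Let $f$ and $f_1$ be corresponding entries of $f_{\mathbf x}$ and $f_{\mathbf w}$. By induction we may assume that the earlier entries of
$f_{\mathbf x}$ vanish, so that $S$ does not contribute to this entry of (\ref{yx}).
Now $(\partial_pf)^*$ has degree $<d-p$. Hence the coefficient of $\st^{[j]}$ in $\exp(\st)f_1^*$ vanishes for $d-p\le j<d$.
If $f_1^*=\sum_{l<p}a_l\st^{[l]}$, this coefficient is $\sum_{l<p}\binom jla_l$, which depends only on $j$ modulo $p$.
Therefore $\exp(\st)f_1^*=0$, and $f_1=0$. Then (\ref{yx}) gives $\partial_pf=0$. So $f\in\oG_{<p}$, and $f=0$.

Finally, the elements $y_{\mathbf w}$ give $\sum_{l<p}l^jf_{\mathbf s_l}^*=0$ for $0\le j<p$.
The Vandermonde determinant shows that $f_{\mathbf s_l}=0$. This proves the claim.

\smallskip
\noindent
{\it Step 3: a self-map of $\Theta$.}
Put $v_i^+=E^{1-d_i}y_i$, and let $\mfV^+\subset E^{1-d}\mfW$ be the subcrystal generated by $\mfW$ and the $v_i^+$.
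It is spanned by $\mfW$ and the $\partial_jv_i^+$. By (\ref{jets}),
\begin{equation}\label{new}
\eta(v_i^+)=U^{1-d_i}\sum_{j\ge0}b_{i,j}\se_j,\qquad b_{i,j}=E^{j+1-d_i}y_i^{(j)} .
\end{equation}
By Step 2, the $b_{i,j}$ with $j<d_i$ are a basis of a free $A$-module $\mathfrak B$ containing $\mfW_A$.
The other $b_{i,j}$ lie in $E\mfW_A$. Hence $\mfV^+_A\subset\mathfrak B$.

Multiplication by $U^{1-d_i}$ is an automorphism of $\oG_{<d_i}$, because $d_i=1$ or $p\mid d_i$.
So (\ref{new}) shows that the $\partial_jv_i^+$ with $j<d_i$ are a basis of $\mathfrak B/\mfm_A\mathfrak B$, and that
$\partial_{d_i}v_i^+\in\mfm_A\mathfrak B$. By Nakayama's lemma and faithful flatness, the $\partial_jv_i^+$ with $j<d_i$ are a basis of $\mfV^+$.
In this basis $\mfV^+$ is a standard crystal; let $\vartheta^+$ be its tail.
The map $\vphi^*\psi$ extends to a map of crystals $\mfV^+\to M[1/E]$ which sends $v_i^+$ to $n_i$. Thus $\vartheta^+\in\Theta$.

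\smallskip
\noindent
{\it Step 4: the fixed point.}
Suppose that two elements of $\Theta$ agree modulo $\mfm^m$. By Lemma \ref{tail} the two coactions agree modulo $\mfm^m$.
So the two families of jets $y_i^{(j)}$ agree modulo $\vphi(\mfm^m)A\subset\mfm^mA$.
For $j\ge d_i$, the coordinates of $b_{i,j}$ in the basis of $\mathfrak B$ then agree modulo $E\mfm^mA$.
By (\ref{new}), the two new tails agree modulo $\mfm^{m+1}$.

Hence $\vartheta\mapsto\vartheta^+$ has a fixed point $\vartheta\in\Theta$. The inclusion
$\vphi^*\mfV_\vartheta=\mfW\subset\mfV^+\simeq\mfV_\vartheta$ makes $\mfV_\vartheta$ a free $F$-crystal of height $\le d-1$.
By Step 3, $\psi$ commutes with Frobenius.
\end{proof}

\subsection{Proof of Proposition \ref{Main2}}\label{secpole}

Let $\rho(g)$ be the matrix of $g\in G_K$ in a basis of $\Lambda$. By Theorem \ref{BS} (2) we regard $\rho$ as a matrix over $\widetilde\cP$. We define
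\[
\ell_n(\Lambda)=\min\{r\in\Z_{\ge0}\ ;\ \omega^r\rho\in\cP+p^n\widetilde\cP\}.
\]
Let $D$ be the Laurent $F$-crystal of $\Lambda^\vee$. The two factors of $\cP$ give two identifications of $D(\cP)$ with
$\Lambda^\vee\otimes\widetilde\cP$. The transition from the first to the second is $\vphi$-invariant, and its image under $\ev_g$ is the action
of $g^{-1}$ on $\Lambda^\vee$. So its matrix is the transpose of $\rho$.

\begin{proof}[Proof of Proposition \ref{Main2}]
If $\Lambda$ is crystalline with weights in $[0,r]$, the inclusions of Theorem \ref{BS} (3) give $\omega^r\rho\in\cP$.
If $\Lambda/p^n\Lambda$ is a quotient of such a lattice, then each entry of $\rho$ is congruent modulo $p^n$ to a matrix
coefficient of that lattice. This proves the first inequality.

For the second, put $r=\ell_n(\Lambda)$, $T=\Lambda^\vee/p^n\Lambda^\vee$ and $D_n=D(\mfS)/p^n$.
For a prism $B$ which is flat over $\mfS$, put $B^\natural=(B\sqcup A)/p^n$.
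The second factor identifies $D(B\sqcup A)/p^n$ with $T\otimes B^\natural[1/E]$. Let $M(B)$ be the kernel of
\[
D(B)/p^n\longrightarrow T\otimes\bigl(B^\natural[1/E]/B^\natural\bigr).
\]
This map is the base change of the one for $\mfS$, along any flat map $\mfS\to B$. So $M(B)=M(\mfS)\otimes_\mfS B$.
Taking $B=\Gamma$, we see that $M_0=M(\mfS)$ is a subcrystal of $D_n$, and it is clearly $\vphi$-stable. Taking $B=A$, we get
\[
\omega^r(T\otimes A)\subset(M_0)_A\subset T\otimes A .
\]
Here the first inclusion is the definition of $r$, and the second follows by applying $\ev_1$.
Hence $M_0$ is finitely generated and $M_0[1/u]=D_n$.

Consider the subcrystals $N\subset M_0$ with $N_A\supset\omega^r(T\otimes A)$. They are stable under finite intersections, and they all
contain $u^mM_0$ for a fixed $m$. So there is a smallest one, $N$. Identify $\vphi^*D_n$ with $D_n$.
Since $\vphi(\omega)=c_0E\omega$, the module $(E^{-r}\vphi^*N)_A$ also contains $\omega^r(T\otimes A)$. Minimality gives $E^rN\subset\vphi^*N$.
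Therefore $M=\sum_{j\ge0}(\vphi^*)^jN\subset M_0$ is an $F$-crystal of height $\le r$ with $M[1/u]=D_n$.

By Proposition \ref{lift} and Theorem \ref{BS}, there is a crystalline lattice $\Lambda_1$ with weights in $[0,r+2p-1]$ and a
$G_K$-equivariant surjection $\Lambda_1^\vee\to T$. So $\Lambda/p^n\Lambda$ embeds in $\Lambda_1/p^n\Lambda_1$, and it is a quotient of
its preimage in $\Lambda_1$.
\end{proof}

\section{Ramification and the rings $\cP_I$}

\subsection{Points of $\cP_I$}

Let $x$ be a point of the Berkovich spectrum $\cM(\cP_I)$. We view it as a homomorphism to a complete algebraically closed field $F$.
Its restrictions to the two copies of $A$ are $\theta_F\circ W(\iota)$ and $\theta_F\circ W(\iota')$, for two maps
$\iota,\iota'\colon\cO_C^\flat\to\cO_F^\flat$. Normalize the valuation of $F^\flat$ so that $\iota$ is isometric.
Then $\mathrm{Ker}\,\theta_F$ is generated by $\xi_F=p-[\varpi]$, where $a=v(\varpi)$ lies in $I$. We call $a$ the {\it radius} of $x$.

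The element $\iota(E)$ defines a second untilt $C_x\supset C$ of $F^\flat$, with its map $\theta_x\colon W(\cO_F^\flat)\to\cO_{C_x}$. Put
\[
h_x=\theta_x\circ W(\iota')\colon A\to\cO_{C_x}.
\]
Replacing $x$ by $x\circ\vphi$ composes both $\iota$ and $\iota'$ with Frobenius, and so does not change the pair $(C_x,h_x)$.

Put $\xi_{F,n}=\prod_{0\le i<n}\vphi^{-i}(\xi_F)$. By \cite[Lemmas 3.3 and 3.12]{BMS}, the $\delta$-map $W(\cO_F^\flat)\to W(\cO_F)$ lifting
$\theta_F$ induces $W(\cO_F^\flat)/\xi_{F,n}\simeq W_n(\cO_F)$. We have
\begin{equation}\label{level}
v(\theta_x(\xi_{F,n}))\ge\sum_{0\le i<n}\min(1,a/p^i),\quad\text{with equality if }a\notin p^{\Z}.
\end{equation}
This is where the function $\beta$ enters.

\begin{lemma}\label{points}
$(1)$ The map $h_x$ induces an $\cO_K$-algebra homomorphism $\cO_C\to\cO_{C_x}/p^{\beta(a)}$.

\noindent
$(2)$ For $y_1,y_2\in A$, the function $x\mapsto|h_x(y_1)-\theta(y_2)|$ is continuous on $\cM(\cP_I)$.
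\end{lemma}

\begin{proof}
(1) The map $x\colon\cP\to\cO_F$ lifts uniquely to a $\delta$-map $\cP\to W(\cO_F)$.
An element of the kernel of $A\otimes_WA\to\cO_C\widehat\otimes_{\cO_K}\cO_C$ becomes divisible by $E$ in $\cP$, hence in every $W_n(\cO_F)$.
So its image in $W(\cO_F^\flat)$ lies in $(\iota(E),\xi_{F,n})$ for all $n$. Now apply $\theta_x$ and (\ref{level}).

(2) Complete $\cO_C^\flat\otimes_k\cO_C^\flat$ along $p^\flat\otimes1$ and invert this element. We get a perfectoid $C^\flat$-algebra $\mathcal R$.
The pair $(\iota,\iota')$ defines the point $y\mapsto|x([y])|^{a}$ of $\cM(\mathcal R)$, which depends continuously on $x$.
Under the tilting homeomorphism $\cM(\mathcal R)\simeq\cM(\mathcal R^\sharp)$ of \cite[Theorem 3.3.7]{KL}, our function is the absolute value of the image of
$1\otimes y_1-y_2\otimes1$ in $\mathcal R^\sharp$.
\end{proof}

\subsection{Connected components}

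Let $L/K$ be finite Galois, with $\cO_L=\cO_K[\alpha]$. Let $\gamma_0\ne1$ be in the inertia group, and let $b$ be the largest number with
$\gamma_0\in\Gal(L/K)^b$. Herbrand's formula \cite[IV, \S3, Lemma 3]{Se} reads
\begin{equation}\label{Herbrand}
\sum_{\gamma\in\Gal(L/K)}\min\bigl(v(\gamma\alpha-\alpha),\,v(\gamma_0\alpha-\alpha)\bigr)=\frac{b+1}{e}.
\end{equation}
The next two lemmas treat the two sides of the threshold $\beta(a)=(b+1)/e$.

\begin{lemma}\label{idem}
Let $L/K$ be totally ramified and Galois, with all breaks $\le b$. Suppose that $\beta(a)>(b+1)/e$ for all $a\in I$.
Then there are orthogonal idempotents $1_\gamma\in\cP_I$ $(\gamma\in\Gal(L/K))$ with sum $1$, compatible with $\vphi$ and with shrinking $I$, such that the
following holds. If $h_x=j\circ\theta$ for a $K$-embedding $j\colon C\to C_x$, then $x(1_\gamma)=1$ exactly when $j|_L=\gamma$.
In particular, $\ev_g(1_\gamma)$ is $1$ if $g|_L=\gamma$, and $0$ otherwise.
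\end{lemma}

\begin{proof}
We may assume $L\ne K$. Let $f$ be the minimal polynomial of $\alpha$, let $\tilde\alpha\in A$ lift $\alpha$, and put
$i=\max_{\gamma\ne1}v(\gamma\alpha-\alpha)$. By Lemma \ref{points} (1), the element $w=h_x(\tilde\alpha)$ satisfies $v(f(w))>(b+1)/e$.
If $v(w-\gamma\alpha)\le i$ for all $\gamma$, then comparing $w$ with a nearest root and using (\ref{Herbrand}) gives $v(f(w))\le(b+1)/e$.
So $v(w-\gamma\alpha)>i$ for some $\gamma$, which is unique.

By Lemma \ref{points} (2), this partitions $\cM(\cP_I)$ into open sets indexed by $\gamma$.
Shilov's idempotent theorem \cite[Section 7.4]{Be} gives unique idempotents with these supports.
The compatibilities follow from uniqueness, since $\gamma$ depends only on $(C_x,h_x)$.
\end{proof}

\begin{lemma}\label{conn}
Let $b\ge0$ and $g\in G_K^b$. Let $a\notin p^\Z$ be a positive rational number with $\beta(a)\le(b+1)/e$.
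Suppose that $\Psi_1\cdots\Psi_m=0$ in $\cP_a$. Then, for some $i$, neither $\ev_1(\Psi_i)$ nor $\ev_g(\Psi_i)$ is a unit of $B_a$.
\end{lemma}

\begin{proof}
Choose $\varpi\in\cO_C^\flat$ of valuation $a$. Let $F=B_a/\xi_F$ be the untilt defined by $\xi_F=p-[\varpi]$.
It suffices to construct $x\in\cM(\cP_a)$ such that
\begin{equation}\label{dom}
|\theta_F(\ev_\sigma(\Psi))|\le|x(\Psi)|\qquad\text{for all }\Psi\in\cP_a\text{ and }\sigma\in\{1,g\},
\end{equation}
because $x$ must kill one of the $\Psi_i$. Put $s=(b+1)/e$.

\smallskip
\noindent
{\it Step 1: a generic homomorphism modulo $p^s$.}
Write $\overline K$ as an increasing union of finite Galois extensions $L_i$ of $K$, with $\cO_{L_i}=\cO_K[\alpha_i]$.
Let $f_i$ be the minimal polynomial of $\alpha_i$. Choose $P_i\in\cO_K[X]$ with $\alpha_i=P_i(\alpha_{i+1})$, and let
$S=\varinjlim\cO_C[X_i]$, where $X_i=P_i(X_{i+1})$.

Let $\mathbb D_i$ be the smallest closed disc containing $\alpha_i$ and $g\alpha_i$. Then $P_i(\mathbb D_{i+1})\supset\mathbb D_i$.
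So the supremum norms on the $\mathbb D_i$ increase to a multiplicative seminorm on $S$.
It is bounded by $1$, and it dominates evaluation at $(\alpha_i)$ and at $(g\alpha_i)$.
It is induced by a map $S\to\cO_{C_1}$, for some complete algebraically closed extension $C_1$ of $C$.

By (\ref{Herbrand}) we have $v(f_i)\ge s$ on $\mathbb D_i$. Since $f_{i+1}(X_{i+1})$ divides $f_i(X_i)$ in $S$, we get $v(f_i(X_i))\ge s$ in $C_1$.
Thus $\alpha_i\mapsto X_i$ defines an $\cO_K$-algebra map $h\colon\cO_C\to\cO_{C_1}/p^s$.
Its tilt is a map $\iota'\colon\cO_C^\flat\to\cO_{C_1}^\flat$ with $\theta\circ W(\iota')\equiv h\circ\theta$ modulo $p^s$.
Let $\iota\colon\cO_C^\flat\to\cO_{C_1}^\flat$ be the inclusion.

\smallskip
\noindent
{\it Step 2: the point $x$.}
Let $F_1\supset F$ be the untilt of $C_1^\flat$ defined by $\xi_F$. Map $A\otimes_WA$ to $W(\cO_{C_1}^\flat)$ by $(\iota,\iota')$.
As $h(\pi)=\pi$, we have $v(\theta(Y-1))\ge s$. By the case of equality in (\ref{level}), $Y-1$ lies in $(E,\xi_{F,n})$ for all $n$.
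So $Y-1$ is divisible by $E$ in each $W_n(\cO_{F_1})$. The quotient is unique, since the ghost components $\theta_F(\vphi^j(E))$ of $E$ are non-zero.

Hence we have a $\delta$-map $A[Y]\{z\}\to W(\cO_{F_1})$. Its projection to $\cO_{F_1}$ extends to the completion $\Gamma_A$.
Together with $\theta_{F_1}\circ W(\iota')$ on the second factor, it gives a map from $\cP=\Gamma_A\widehat\otimes_\mfS A$ to $\cO_{F_1}$.
This extends to $x\colon\cP_a\to F_1$.

\smallskip
\noindent
{\it Step 3: the inequality.}
The elements $p$ and $\vphi^j(E)$ are units of $B_a$, so the image of $B_a\otimes_WA$ is dense in $\cP_a$.
It is therefore enough to prove (\ref{dom}) for $\Psi\in A\otimes_WA$.

Put $R_0=\cO_C^\flat\otimes_k\cO_C^\flat$, and consider $\chi=(\iota,\iota')\colon R_0\to\cO_{C_1}^\flat$ and $\chi_\sigma=(1,\sigma)\colon R_0\to\cO_C^\flat$.
Let $y\in R_0$. Modulo $p^{\min(1,s)}$, the untilts of $\chi(y^{1/p^j})$ and $\chi_\sigma(y^{1/p^j})$ are the values of one element of $S$, in $C_1$ and at
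$(\sigma\alpha_i)$ respectively. Taking $j$ large, we get $|\chi_\sigma(y)|\le|\chi(y)|$.

So $\chi_\sigma$ factors through the perfect ring $R_1=\chi(R_0)[1/\varpi]\cap\cO_{C_1}^\flat$.
The map from $W(R_1)/(\xi_F,p)=R_1/\varpi$ to $\cO_{F_1}/p$ is injective.
By induction on $n$, an element of $W(R_1)$ whose image lies in $p^n\cO_{F_1}$ belongs to $(\xi_F,p^n)$, and hence maps into $p^n\cO_F$ under $\chi_\sigma$.
Applying this to the powers of $\Psi$ gives (\ref{dom}).
\end{proof}

\subsection{Analytic continuation of a de Rham representation}

Let $V$ and $\Lambda$ be as in Theorem \ref{Main1}, with weights in $[0,r]$ and matrix $\rho$. Put $b=b(V)$, or $b=0$ if $V$ is semi-stable.
Define $a_0$ by $\beta(a_0)=(b+1)/e$.

A finite unramified extension of $K$ changes neither $e$, nor $b$, nor the c-weights \cite[Proposition 5.2 (1)]{Oz}.
So we may assume that $V$ becomes semi-stable over a totally ramified Galois extension $L/K$, and that $\Gal(L/K)$ acts faithfully on the $K_0$-vector space
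$\mathrm{Hom}_{G_L}(V,B_{\mathrm{st}})$. If $L\ne K$, the highest break of $L/K$ is $b$.

Put $\mathfrak u=\log[\pi^\flat]$. Let $X$ be the period matrix whose rows are the values of a basis of this space on the basis of $\Lambda$.
Both $X$ and $X^\sharp=t^rX^{-1}$ lie in $B^+[\mathfrak u]$; the latter consists of periods of $V^\vee(r)$.
There are matrices $\Phi$, $N$, $\tau(g)$ over $K_0$, and $X_0$ over $B^+$, with
\[
\vphi(X)=\Phi X,\qquad X=\exp(\mathfrak uN)X_0,\qquad g(X)=\tau(g)^{-1}X\rho(g).
\]
Here $\tau$ is a faithful representation of $\Gal(L/K)$, and $N$ is nilpotent and commutes with $\tau$.
Moreover $\vphi(\tau(g))\Phi=\Phi\tau(g)$ and $p\vphi(N)\Phi=\Phi N$. Put $X_0^\sharp=t^rX_0^{-1}$, which lies in $B^+$.
With $\lambda_g=g(\mathfrak u)-\mathfrak u$, we have
\begin{equation}\label{rho}
\rho(g)=X_0^{-1}\tau(g)\exp(\lambda_gN)\,g(X_0).
\end{equation}

Let $I\subset(a_0,\infty)$. For $x\in\cM(\cP_I)$, Lemma \ref{points} (1) gives $v(h_x([\pi^\flat])-\pi)>1/e$.
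So $\iota'(\pi^\flat)/\iota(\pi^\flat)$ is a principal unit, and the same is true of $x([\pi^\flat]'/[\pi^\flat])$.
Thus $[\pi^\flat]'/[\pi^\flat]-1$ has spectral radius $<1$, and $\lambda=\log([\pi^\flat]'/[\pi^\flat])$ converges in $\cP_I$.
We have $\vphi(\lambda)=p\lambda$ and $\ev_g(\lambda)=\lambda_g$. Using Lemma \ref{idem}, put
\[
Z=\sum_{\gamma\in\Gal(L/K)}1_\gamma\,X_0^\sharp\,\tau(\gamma)\exp(\lambda N)\,X_0' .
\]
This matrix over $\cP_I$ is compatible with shrinking $I$. It satisfies $\vphi(Z)=p^rZ$ and $\ev_g(Z)=t^r\rho(g)$.

\begin{lemma}\label{div}
The matrix $Z$ is divisible by $(t/\omega)^r$ in $\cP_I$.
\end{lemma}

\begin{proof}
Let $m\ge0$ with $p^m\in I$. We must show that $Z$ vanishes in the Banach algebra $R=1_\gamma\cP_I/\vphi^m(E)^r$, for each $\gamma$.
Since $E'/E$ is a unit, the maps $y\mapsto\vphi^m(y)$ and $y\mapsto\vphi^m(y)'$ from $B^+$ to $R$ factor through maps
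$j,j'\colon B^+_{\mathrm{dR}}/t^r\to R$. Both send $\mathrm{Fil}^1$ into $\vphi^m(E)R$.

At a point $x$ of $\cM(R)$, the map $\theta_F\circ\vphi^m$ identifies $C_x$ with $F$.
Under this identification the inclusion of $C$ is induced by $x\circ j$, and $h_x$ is induced by $x\circ j'$.
By Lemma \ref{idem}, the maps $j'$ and $j\circ\gamma$ from $L$ to $R$ agree at every point. As $L$ is \'etale over $\Q_p$, they are equal.

Embed $B^+[\mathfrak u]$ in $B^+_{\mathrm{dR}}$ by $\mathfrak u\mapsto\log([\pi^\flat]/\pi)$. Then $p^m\lambda=j'(\mathfrak u)-j(\mathfrak u)$ in $R$.
The relations among $\Phi$, $N$ and $\tau$ show that the image of $p^{mr}Z$ in $R$ is $j(X^\sharp\tau(\gamma))\,j'(X)$.

Choose an invertible matrix $P$ over $L$ such that the rows of $PX$ come from a basis of $\mathrm{Hom}_{G_K}(V,B_{\mathrm{dR}})$ adapted to the Hodge filtration.
Then $\tau(\gamma)=P^{-1}\gamma(P)$, and so the image of $p^{mr}Z$ is $j(X^\sharp P^{-1})\,j'(PX)$.
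If $r_i$ is the $i$-th Hodge--Tate weight, then the $i$-th row of $PX$ lies in $\mathrm{Fil}^{r_i}$, and the $i$-th column of $X^\sharp P^{-1}$ lies in
$\mathrm{Fil}^{r-r_i}$. So this product is zero in $R$.
\end{proof}

\begin{proposition}\label{cont}
Let $a_1>a_0$. The coefficients of $\omega^r\rho\in\widetilde\cP$ in the basis $(q_\nu)$ are bounded for $|\cdot|_{a_1}$, and they coincide with those of $(\omega/t)^rZ$.
\end{proposition}

\begin{proof}
Put $Z_1=(\omega/t)^rZ$. It lies in $\cP_I$ for all $I\subset(a_0,\infty)$. For radii $a>\max(a_0,1)$ the element $\omega$ is a unit, and $\omega^{-r}Z_1$ is $\vphi$-invariant.
So $|\omega^{-r}Z_1|_{pa}\le|\omega^{-r}Z_1|_a$ there. It follows that $|Z_1|_a$ is bounded on $[a_1,\infty)$, say by $p^{n_0}$ with $n_0\ge0$ an integer.

The coefficients of $p^{n_0}Z_1$ therefore lie in $\widetilde A$. They tend to $0$ for $|\cdot|_{a_1}$, so $p^{n_0}Z_1$ lies in $\widetilde\cP$.
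The matrix $p^{n_0}\omega^{-r}Z_1$ is $\vphi$-invariant, and its image under $\ev_g$ is $p^{n_0}\rho(g)$.
By Theorem \ref{BS} (2) it equals $p^{n_0}\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{Main1}}

By (\ref{vomega}), the number $\kappa((b+1)/e)$ equals $1/v_{a_0}(\omega)$.

\begin{proof}[The upper bound]
Let $a_1>a_0$. By Proposition \ref{cont}, the coefficients of $\omega^r\rho$ have $v_{a_1}\ge-n_0$ for some $n_0$.
If $m\,v_{a_1}(\omega)\ge n+n_0$, then each coefficient $\sum_{i\ge0}p^i[y_i]$ of $\omega^{m+r}\rho$ has $v_{a_1}\ge n$.
This forces $y_i\in\cO_C^\flat$ for $i<n$. Hence
\[
\ell_n(\Lambda)\le n/v_{a_1}(\omega)+O(1).
\]
Apply Proposition \ref{Main2} and let $a_1$ tend to $a_0$. We get $\sigma_c(\Lambda)\le1/v_{a_0}(\omega)$. This includes the semi-stable case.
\end{proof}

\begin{proof}[The lower bound]
Assume that $V$ is not semi-stable and that $\sigma_c(\Lambda)<1/v_{a_0}(\omega)$.
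We continue $\rho$ to a radius smaller than $a_0$, and contradict Lemma \ref{conn}.

By Proposition \ref{Main2}, there are $\sigma$ with $0<\sigma<1/v_{a_0}(\omega)$ and an integer $n_0$ such that
$\ell_n(\Lambda)\le m_n:=\lfloor\sigma n\rfloor+n_0$ for all $n$.
Choose a rational number $a<a_0$, not in $p^\Z$, with $\sigma v_a(\omega)<1$. Choose also $a_2>\max(a_0,1)$, not in $p^\Z$.

Take matrices $\rho_n$ over $\omega^{-m_n}\cP$ with $\rho_n\equiv\rho$ modulo $p^n\widetilde\cP$.
Since $A\cap p^n\widetilde A=p^nA$, the difference $\rho_{n+1}-\rho_n$ lies in $p^n\omega^{-m_{n+1}}\cP$.
For $a'\ge a$, its norm $|\cdot|_{a'}$ is at most $p^{-n+m_{n+1}v_a(\omega)}$, which tends to $0$.
So $(\rho_n)$ is a Cauchy sequence for $|\cdot|_{a'}$, uniformly in $a'\ge a$.

Let $\rho_a$ be its limit in $\cP_a$. For every $g$ we have $\ev_g(\rho_a)=\rho(g)$, because $\ev_g(\rho_n)-\rho(g)$ lies in $p^n\omega^{-m_n}A$.
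The limit in $\cP_{a_2}$ has coefficients in $\widetilde A$. They are those of the $p$-adic limit $\rho$, since both kinds of convergence imply
convergence for the weak topology. By Proposition \ref{cont}, this limit is $t^{-r}Z$.

For a matrix $Q$ put
\[
\Psi_\gamma(Q)=\tr\bigl(X_0\,Q\,(X_0^\sharp)'\bigr)-(t')^r\,\tr\,\tau(\gamma),\qquad\Psi(Q)=\prod_{\gamma\in\Gal(L/K)}\Psi_\gamma(Q).
\]
As $N$ is nilpotent and commutes with $\tau$, we have $\tr(\tau(\gamma)\exp(\lambda N))=\tr\,\tau(\gamma)$.
Hence $1_\gamma\Psi_\gamma(t^{-r}Z)=0$ for each $\gamma$, and $\Psi(t^{-r}Z)=0$ in $\cP_{a_2}$.

The continuous functions $a'\mapsto|\Psi(\rho_n)|_{a'}$ converge uniformly on $[a,a_2]$. Their limit is a continuous function which vanishes at $a_2$.
Cut $[a,a_2]$ at the points of $p^\Z$. On each piece $\log|\omega|_{a'}$ is affine in $1/a'$, so $\log|\Psi(\rho_n)|_{a'}$ is convex in $1/a'$.
If the limit vanishes at the right end of a piece, then it vanishes in the interior by convexity, and at the left end by continuity.
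Going from piece to piece, we find that it vanishes at $a$. Thus
\[
\prod_\gamma\Psi_\gamma(\rho_a)=0\quad\text{in }\cP_a .
\]

Choose $g\in G_K^b$ with $\tau(g)\ne1$. By (\ref{rho}), for $g_1\in\{1,g\}$ we have
\[
\ev_{g_1}(\Psi_\gamma(\rho_a))=g_1(t)^r\bigl(\tr\,\tau(g_1)-\tr\,\tau(\gamma)\bigr).
\]
The element $t$ is a unit of $B_a$. So Lemma \ref{conn} gives $\gamma$ with $\tr\,\tau(1)=\tr\,\tau(\gamma)=\tr\,\tau(g)$.
But in characteristic zero, a matrix of finite order with the same trace as the identity is the identity. This is a contradiction.
\end{proof}

\section{Some consequences}

\begin{proof}[Proof of Corollary \ref{ramfil}]
Put $\Lambda=\Z_p[\Gal(L/K)]$. Every finite $\Z/p^n\Z[\Gal(L/K)]$-module is a quotient of a sum of copies of $\Lambda/p^n\Lambda$.
So (2) says that $\sigma_c(\Lambda)\le\kappa((b+1)/e)$. If $L/K$ is unramified, then $\Lambda[1/p]$ is crystalline and both conditions hold.
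Otherwise $b(\Lambda[1/p])$ is the highest break of $L/K$. The equivalence then follows from Theorem \ref{Main1}, as $\kappa$ is strictly increasing.
\end{proof}

The case $b=0$ of Theorem \ref{Main1} gives a criterion for tameness.

\begin{corollary}
Let $\Lambda$ be a lattice in a de Rham representation $V$ with Hodge--Tate weights $\ge0$.
Then $V$ becomes semi-stable over a tamely ramified extension of $K$ if and only if $\sigma_c(\Lambda)\le\kappa(1/e)$.
\end{corollary}

\begin{example}
(1) Let $K=\Q_p$ with $p$ odd, and let $L=\Q_p(\mu_{p^{m+1}})$ with $m\ge0$. The highest break is $m$, so (\ref{explicit}) gives
\[
\limsup_{n\to\infty}\frac{w_c(\Z/p^n\Z[\Gal(L/K)])}{n}=(p-1)^2p^{m-1}.
\]
The same value is obtained for every Galois extension of $\Q_p$ with highest break $m$, whatever its degree.

(2) Let $\mathcal E$ be an elliptic curve over $\Q_p$ with additive reduction, and let $p\ge5$.
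It becomes semi-stable over a tamely ramified extension, so
\[
\limsup_{n\to\infty}\frac{w_c(\mathcal E[p^n])}{n}=\frac{(p-1)^2}{p}.
\]
\end{example}

\end{document}
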